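\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\cov}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of sparseness in Furstenberg's intersection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_2,A_3\subset[0,1]$ be closed sets, invariant under $\times2$ and $\times3$ respectively, whose dimensions add up to less than one. Yu proved that the intersections $A_2\cap(uA_3+v)$ are uniformly super sparse. We give a short proof of this theorem, based on an entropy decrement for the digits of a single point. It uses only finite probability spaces. The estimate is uniform over all $u\neq0$ and all $v$, and it comes with an explicit rate.
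\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{Furstenberg's intersection problem}
Throughout, $A_2,A_3\subset[0,1]$ are nonempty closed sets, invariant under $\times2$ and $\times3 \bmod 1$ respectively. We write
\[
s=\Haus A_2+\Haus A_3,\qquad l_{u,v}=A_2\cap(uA_3+v)\quad(u,v\in\R,\ u\neq0).
\]
Furstenberg \cite{Fu70} conjectured that $A_2\cap A_3$ has no irrational point when $s<1$. This remains open, see \cite{Ho26}. He proved that $\Haus l_{u,v}=0$ when $s<1/2$. His conjecture on the dimension of $l_{u,v}$ for general $s$ was settled in \cite{Sh19} and \cite{Wu19}.

\begin{thm}[Shmerkin, Wu]\label{SW}
We have $\ubox\, l_{u,v}\leq\max\{0,s-1\}$.
\end{thm}

For $s<1$, Yu \cite{Yu} went beyond dimension zero. He counted the scales at which a given point of $l_{u,v}$ has a neighbour in $l_{u,v}$.

\begin{defn}[Yu]
For $E\subset\R$ and $a\in E$, put
\[
W(E,a)=\{k\in\N:\ 2^{-k-1}\leq|a'-a|\leq2^{-k}\text{ for some }a'\in E\}.
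\]
The set $E$ is \emph{super sparse near $a$} if $W(E,a)$ has upper Banach density zero.
\end{defn}

This does not follow from dimension zero, as the set $\{0\}\cup\{2^{-k}:k\in\N\}$ shows. We reprove the following three results, which are Theorems 1.5 and 1.6 and Corollary 1.7 of \cite{Yu}. The second is the main one. A \emph{block} is a finite set of consecutive elements of $\N=\{0,1,2,\dots\}$.

\begin{thm}\label{HALF}
Suppose that $s<1/2$, and let $l=l_{u,v}$. Then the distance set $|l-l|$ is super sparse near $0$. For each $\sigma>s$,
\[
\#\big(W(|l-l|,0)\cap I\big)=O(N^{26.6\sigma})
\]
uniformly in $u,v$ and in the block $I$ of length $N$. In particular, the bound $O(N^{27s})$ holds if $s>0$.
\end{thm}

\begin{thm}\label{ONE}
Suppose that $s<1$. For each $\epsilon>0$ there is $N_0=N_0(\epsilon,A_2,A_3)$ such that
\[
\#\big(W(l_{u,v},a)\cap I\big)\leq\epsilon N
\]
for all $u\neq0$, $v\in\R$, $a\in l_{u,v}$ and all blocks $I$ of length $N\geq N_0$. In particular, $l_{u,v}$ is super sparse near each of its points.
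\end{thm}

\begin{cor}\label{BOX}
Suppose that $s<1$, and let $\epsilon>0$. There is $N_\epsilon$ such that, for all $N\geq N_\epsilon$, $u\neq0$, $v\in\R$ and $j\in\N$, the part of $l_{u,v}$ in any interval of length $2^{-j}$ can be covered by $2^{\epsilon N}$ intervals of length $2^{-j-N}$. In particular, $l_{u,v}$ has box and Assouad dimension zero.
\end{cor}

In \cite{Yu} the uniformity is over $\gamma<|u|<\gamma^{-1}$ for a fixed $\gamma>0$. We do not need this restriction. The bound $O(N^{27s})$ is stated in \cite{Yu} without the condition $s>0$. At $s=0$ it would say that $l$ is finite, but the argument there gives only $O(N^\epsilon)$ for each $\epsilon>0$, and so does ours.

\subsection{Earlier proofs and the entropy decrement}
Following Furstenberg, one magnifies a pair of nearby points on a line through $A_2\times A_3$ until they are at distance about one. The logarithm of the new slope runs along an irrational rotation. If both ends of the pair are free to move, counting slopes gives the threshold $s<1/2$. To reach $s<1$ one has to hold one end nearly fixed while the slope varies.

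Wu \cite{Wu19} does this with Sinai's factor theorem. Yu's proof of Theorem \ref{ONE} extends that method. It builds an invariant measure, passes to an ergodic component, deals with boundaries of partitions, and treats zero and positive entropy separately. Shmerkin's proof of Theorem \ref{SW} rests instead on an inverse theorem for $L^q$ norms of convolutions, see also \cite{SU26}.

The closest work to ours is Austin's simpler proof \cite{Au22} of the Hausdorff dimension form of Theorem \ref{SW}. He observed that Sinai's theorem can be replaced by the fact that conditioning on a rotation does not change the entropy of a system. His proof uses an ergodic measure constructed by Furstenberg, the ordinary and relative Shannon--McMillan--Breiman theorems, and a generalized Marstrand slicing theorem. It does not address sparseness.

We use a finite form of Austin's observation. Call the rotation a \emph{clock}, as in \cite{Yu}, and record the digits of the point $a$ as a sequence of letters. When $k\in W(l_{u,v},a)$, the $n$ letters starting at position $k$ confine the clock to an exponentially small set. If this happens often, then knowing the clock shortens the description of $n$ letters by a multiple of $n$ bits. But one reading of the clock serves for many consecutive words. So the entropy per letter drops by a fixed amount each time we pass to much longer words, and this cannot go on for ever.

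This iteration is Tao's entropy decrement argument \cite[Section 3]{Ta16}, with a rotation in place of his residue classes. Our contribution is to apply it directly to the digits of $a$, which removes the ergodic theory from the proof. Apart from elementary properties of Shannon entropy, Theorem \ref{ONE} needs only the equidistribution of irrational rotations and the equality of the Hausdorff and box dimensions of invariant sets. We do not reprove Theorem \ref{SW} for $s\geq1$.

\section{Structure of this paper}
Section \ref{NOT} fixes notation and states the standard facts we use. Section \ref{DIP} contains two geometric lemmas, and Section \ref{SMALL} proves Theorem \ref{HALF}. The proof of Theorem \ref{ONE} consists of Lemma \ref{dipole}, Proposition \ref{clock} and Section \ref{LARGE}, and can be read without the rest. In Section \ref{FUR} we extract a rate and discuss other bases.

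\section{Notation}\label{NOT}
Logarithms are to base $2$ unless another base is shown. We write $\{x\}$ for the fractional part of $x$ and $\|\cdot\|$ for the maximum norm on $\R^2$. The upper Banach density of $W\subset\N$ is $\limsup_{N}\max_I\#(W\cap I)/N$, where $I$ ranges over the blocks of length $N$.

\subsection{Invariant sets and dimensions}
Invariance of $A_p$ means that $\{pa\}\in A_p$ for all $a\in A_p$. Let $\cov(E,r)$ be the least number of closed intervals or squares of side $r$ that cover $E$. By \cite[Proposition III.1]{Fu67}, a closed invariant set has equal Hausdorff and upper box dimensions. The set
\[
K=\big((A_2+\Z)\times(A_3+\Z)\big)\cap[-2,3]^2
\]
lies in finitely many translates of $A_2\times A_3$. Hence for each $\sigma>s$ there is $C\geq1$ with
\begin{equation}\label{cover}
\cov(K,2^{-n})\leq C2^{\sigma n}\qquad(n\geq0).
\end{equation}

\subsection{Equidistribution}\label{EQ}
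Let $\alpha$ be irrational and let $J\subset[0,1)$ be an interval. As $N\to\infty$, the proportion of $0\leq i<N$ with $\{\theta+i\alpha\}\in J$ tends to the length of $J$, uniformly in $\theta\in\R$. See \cite{KN74}.

\subsection{Entropy}
All random variables take finitely many values, and $H$ denotes Shannon entropy. We use the chain rule $H(X,Y)=H(Y)+H(X\mid Y)$, the fact that conditioning does not increase entropy, and the bound $H(X)\leq\log D$ for a variable with at most $D$ values. See \cite[Chapter 2]{CT06}.

\section{Dipoles and sparseness}\label{DIP}

\subsection{Dipoles}
Fix $u\neq0$ and $v$, and put $l=l_{u,v}$. For $k\in\N$ define $m_k\in\Z$ and $\theta_k\in[0,1)$ by
\[
2^{k+1}|u|=3^{m_k+\theta_k}.
\]
Then $\theta_k=\{\theta_0+k\alpha\}$, where $\alpha=\log2/\log3$ is irrational. For $a\in l$ put
\[
b=(a-v)/u\in A_3,\qquad z_k(a)=\big(\{2^ka\},\{3^{m_k}b\}\big)\in[0,1)^2.
\]
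Adapting a term from \cite{Yu}, we call $(z,z')\in K\times K$ a \emph{dipole} if $z'-z=(\xi,\eta)$ satisfies $|\xi|\geq1/2$ and $|\eta|\geq1/3$. Its \emph{angle} is $\log_3(2|\xi|/|\eta|)$. By the mean value theorem, the angles $\theta,\tilde\theta$ of two dipoles $(z,z')$, $(\tilde z,\tilde z')$ satisfy
\begin{equation}\label{lip}
|\theta-\tilde\theta|\leq2|\xi-\tilde\xi|+3|\eta-\tilde\eta|\leq5\big(\|z-\tilde z\|+\|z'-\tilde z'\|\big).
\end{equation}
The next lemma is Furstenberg's magnification.

\begin{lma}\label{dipole}
If $a\in l$ and $k\in W(l,a)$, then there is a dipole $(z_k(a),z')$ with angle $\theta_k$.
\end{lma}

\begin{proof}
Choose $a'=ub'+v\in l$ with $2^{-k-1}\leq|a'-a|\leq2^{-k}$. Since $b,b'\in[0,1]$, we have $|u|\geq|a'-a|\geq2^{-k-1}$, so $m_k\geq0$. Put
\[
\xi=2^k(a'-a),\qquad\eta=3^{m_k}(b'-b),\qquad z'=z_k(a)+(\xi,\eta).
\]
Then $1/2\leq|\xi|\leq1$ and $|\eta|=2\cdot3^{-\theta_k}|\xi|\in[1/3,2]$. The points $z_k(a)$ and $z'$ lie in $[-2,3]^2$. Modulo $\Z^2$ they equal $(2^ka,3^{m_k}b)$ and $(2^ka',3^{m_k}b')$, so both belong to $K$ by invariance. Finally, $2|\xi|/|\eta|=3^{\theta_k}$.
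\end{proof}

\subsection{Sparseness and covering numbers}
The following lemma is needed only for Corollary \ref{BOX}. It replaces the use of doubling measures in \cite{Yu}.

\begin{lma}\label{count}
Let $j\in\N$ and let $E\subset\R$ be a nonempty set with $\diam E\leq2^{-j}$. If $\#(W(E,a)\cap[j,j+N))\leq r$ for all $a\in E$, then $\cov(E,2^{-j-N})\leq2\cdot4^r$.
\end{lma}

\begin{proof}
Let $E_0$ be a maximal subset of $E$ whose points are more than $2^{-j-N}$ apart. Then $\cov(E,2^{-j-N})\leq2\,\#E_0$. While $E_i$ has more than one point, cut its convex hull into four equal intervals, and let $E_{i+1}$ be the largest of the four parts of $E_i$. We end with a single point, $E_t=\{a\}$, and $\#E_0\leq4^t$.

Let $\rho_i$ be the greatest distance from $a$ to a point of $E_i$. For $i<t$ we have $2^{-j-N}<\rho_i\leq2^{-j}$ and $\rho_{i+1}\leq\frac14\diam E_i\leq\frac12\rho_i$. So the integers $\lfloor-\log\rho_i\rfloor$, $i<t$, are distinct elements of $W(E,a)\cap[j,j+N)$. Hence $t\leq r$.
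\end{proof}

\section{Small sets, separated angles}\label{SMALL}
This case was already elementary in \cite{Yu}, and we follow the argument given there. It uses Rhin's estimate \cite[p.~160]{Rh87}: for $\alpha=\log2/\log3$ there is $c\in(0,1]$ such that
\begin{equation}\label{rhin}
|q\alpha-p|\geq cq^{-13.3}\qquad(p,q\in\Z,\ q\geq1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{HALF}]
We may assume that $s<\sigma<1/2$. Put $W=W(|l-l|,0)=\bigcup_{a\in l}W(l,a)$. By Lemma \ref{dipole}, each $\theta_k$ with $k\in W$ is the angle of a dipole. Cover $K$ as in \eqref{cover}, and sort the dipoles by the squares containing their two ends. By \eqref{lip}, the set $\{\theta_k:k\in W\}$ is covered by $C^22^{2\sigma n}$ intervals of length $10\cdot2^{-n}$. Their total length tends to $0$ as $n\to\infty$, so $W$ has upper Banach density zero by Section \ref{EQ}.

Now let $I$ be a block of length $N$. By \eqref{rhin}, the points $\theta_k$, $k\in I$, are at least $cN^{-13.3}$ apart. Take the least $n$ with $10\cdot2^{-n}<cN^{-13.3}$. Each interval then contains at most one of these points, and $\#(W\cap I)\leq C^22^{2\sigma n}=O(N^{26.6\sigma})$.
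\end{proof}

\section{Entropy decrement: words with clocks}\label{CLOCK}
In this section $\alpha$ is any irrational number, $\theta_k=\{\theta_0+k\alpha\}$, and $\omega_0,\omega_1,\dots$ is any sequence in a finite alphabet $\Sigma$. The \emph{word} and the \emph{clock reading} of order $n$ at time $k$ are
\[
B_n(k)=(\omega_k,\dots,\omega_{k+n-1}),\qquad T_n(k)=\lfloor2^n\theta_k\rfloor.
\]

\begin{prop}\label{clock}
Let $0\leq\sigma<1$ and $C\geq1$. Suppose that $W\subset\N$ satisfies
\begin{equation}\label{few}
\#\{T_n(k):k\in W,\ B_n(k)=w\}\leq C2^{\sigma n}\qquad\text{for all }n\geq1,\ w\in\Sigma^n.
\end{equation}
Then for each integer $M\geq2$ there is $N_0$, depending only on $M$, $\alpha$ and $\#\Sigma$, such that every block $I$ of length $N\geq N_0$ satisfies
\[
\frac{\#(W\cap I)}{N}\leq\frac{\log\#\Sigma+2\log C+17}{(1-\sigma)M}.
\]
\end{prop}

\begin{proof}
Choose $k$ uniformly at random from $I$, and let $\delta=\#(W\cap I)/N$. Write $B_n=B_n(k)$ and $T_n=T_n(k)$. Take $N_0$ so large that, for $n\in\{1,M,\dots,M^{M-1}\}$ and $0\leq j<M$,
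\begin{gather}
H(T_n)\geq n-3,\label{eqd}\\
H\big(B_n(k+jn)\mid T_n(k+jn)\big)\leq H(B_n\mid T_n)+3.\label{shift}
\end{gather}
The first holds for large $N$ by equidistribution. The second holds because the laws of $k$ and $k+jn$ differ by at most $jn/N$ in total variation, and conditional entropy is a uniformly continuous function of a law on the finite set $\Sigma^n\times\{0,\dots,2^n-1\}$. Thus $N_0$ depends only on $M$, $\alpha$ and $\#\Sigma$.

\smallskip
\emph{The clock shortens a word.} It costs at most one bit to say whether $k\in W$. Given $B_n$, the reading $T_n$ has at most $C2^{\sigma n}$ values if $k\in W$, and at most $2^n$ values otherwise. So
\[
H(T_n\mid B_n)\leq1+\delta(\sigma n+\log C)+(1-\delta)n.
\]
With the chain rule and \eqref{eqd}, this gives
\begin{equation}\label{saving}
\begin{split}
H(B_n\mid T_n)&=H(B_n)+H(T_n\mid B_n)-H(T_n)\\
&\leq H(B_n)-(1-\sigma)\delta n+4+\log C.
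\end{split}
\end{equation}

\smallskip
\emph{One reading serves for $M$ words.} Once $T_n(k)$ is known, $\theta_{k+jn}$ lies in a known half-open arc of length $2^{-n}$, so $T_n(k+jn)$ has at most two possible values. Hence the vector $R=(T_n(k+jn))_{0\leq j<M}$ takes at most $2^{n+M}$ values. The word $B_{Mn}$ is the concatenation of the words $B_n(k+jn)$, $0\leq j<M$. Therefore, by \eqref{shift},
\begin{equation}\label{concat}
\begin{split}
H(B_{Mn})&\leq H(R)+\sum_{j=0}^{M-1}H\big(B_n(k+jn)\mid T_n(k+jn)\big)\\
&\leq n+4M+M\,H(B_n\mid T_n).
\end{split}
\end{equation}

\smallskip
\emph{Iteration.} Put $h_n=H(B_n)/n$. Substituting \eqref{saving} into \eqref{concat} and dividing by $Mn$ gives
\[
h_{Mn}\leq h_n-(1-\sigma)\delta+\frac1M+\frac{8+\log C}{n}.
\]
Sum this over $n=1,M,\dots,M^{M-1}$. Since $h_1\leq\log\#\Sigma$, we obtain
\[
0\leq h_{M^M}\leq\log\#\Sigma-(1-\sigma)\delta M+1+2(8+\log C).\qedhere
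\]
\end{proof}

\section{Large sets, digit words}\label{LARGE}

\begin{proof}[Proof of Theorem \ref{ONE}]
Fix $\sigma\in(s,1)$ and take $C$ from \eqref{cover}. Fix $u,v$ and $a\in l=l_{u,v}$. We use the notation of Section \ref{DIP}, with $z_k=z_k(a)$ and $W=W(l,a)$.

Since $m_{k+1}-m_k\in\{0,1\}$, we have $z_{k+1}=\omega_k(z_k)$ for a map
\[
\omega_k(x,y)=\big(2x-i,\ 3^{m_{k+1}-m_k}y-j\big),
\]
where $i\in\{0,1\}$, $j\in\{0,1,2\}$, and $j=0$ if $m_{k+1}=m_k$. There are eight such maps. They form our alphabet $\Sigma$, and we check \eqref{few} for the sequence $(\omega_k)$.

Suppose that $B_n(k)=B_n(k')$. Then one affine map sends $z_k$ to $z_{k+n}$ and $z_{k'}$ to $z_{k'+n}$. It stretches the two coordinates by $2^n$ and by $3^{m_{k+n}-m_k}\geq2^n/3$. Both images lie in $[0,1)^2$, so
\begin{equation}\label{pin}
\|z_k-z_{k'}\|\leq3\cdot2^{-n}.
\end{equation}

Now fix $w\in\Sigma^n$. For each $k\in W$ with $B_n(k)=w$, Lemma \ref{dipole} gives a dipole $(z_k,z_k')$ with angle $\theta_k$. Cover $K$ by at most $C2^{\sigma n}$ squares of side $2^{-n}$, and sort these $k$ by the square containing $z_k'$. By \eqref{lip} and \eqref{pin}, two angles in the same class differ by at most $20\cdot2^{-n}$. So each class gives at most $21$ values of $T_n(k)$, and \eqref{few} holds with the constant $21C$.

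By Proposition \ref{clock}, for each $M\geq2$ and each block $I$ of length $N\geq N_0(M)$,
\begin{equation}\label{final}
\frac{\#(W\cap I)}{N}\leq\frac{20+2\log(21C)}{(1-\sigma)M}.
\end{equation}
Neither this bound nor $N_0(M)$ depends on $u$, $v$, $a$ or the position of $I$. Choose $M$ so that the bound is at most $\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BOX}]
Apply Theorem \ref{ONE} with $\epsilon/4$, and then Lemma \ref{count} to the part of $l_{u,v}$ in the given interval. The covering number is at most $2\cdot4^{\epsilon N/4}$, which is at most $2^{\epsilon N}$ once $N\geq2/\epsilon$.
\end{proof}

\section{Further remarks}\label{FUR}

\subsection{A rate}
The proof of Theorem \ref{ONE} in \cite{Yu} passes to weak limits and gives no rate. In ours the only quantity left to estimate is $N_0(M)$.

\begin{prop}
If $s<1$, then, uniformly in $u$, $v$, $a\in l_{u,v}$ and the block $I$ of length $N$,
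\[
\#\big(W(l_{u,v},a)\cap I\big)=O\Big(N\,\frac{\log\log\log N}{\log\log N}\Big)\qquad\text{as }N\to\infty.
\]
\end{prop}

\begin{proof}
Put $L=M^M$. We show that \eqref{eqd} and \eqref{shift} hold when $\#\Sigma=8$ and $N\geq2^{14L}/c$, with $c$ as in \eqref{rhin}. The result then follows from \eqref{final} with $M=\lfloor\log\log N/(2\log\log\log N)\rfloor$, since this choice gives $L\leq\sqrt{\log N}$.

By Dirichlet's theorem there are coprime $p,q$ with $1\leq q\leq N$ and $|q\alpha-p|\leq1/N$. By \eqref{rhin}, $q\geq2^L\geq2^n$. Cut $I$ into at most $2N/q$ blocks of length at most $q$. On each of them the $\theta_k$ lie, modulo one, within $1/q$ of distinct points of a translate of $q^{-1}\Z/\Z$. So an interval of length $2^{-n}$ contains at most $q2^{-n}+3\leq4q2^{-n}$ of them. Thus each value of $T_n$ has probability at most $8\cdot2^{-n}$, which gives \eqref{eqd}.

If two laws on a set of size $D$ are at total variation distance $\tau$, their entropies differ by at most $1+\tau\log D$. This is Fano's inequality \cite[Chapter 2]{CT06}, applied to a maximal coupling. Use it for $(B_n,T_n)$ and for $T_n$, with $\tau\leq L/N$. The two conditional entropies in \eqref{shift} then differ by at most $2+5nL/N\leq3$.
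\end{proof}

\subsection{Other bases}
Theorem \ref{ONE} and Corollary \ref{BOX} hold for any integers $p,q\geq2$ with $\log p/\log q\notin\mathbb{Q}$ in place of $2,3$. Define $W$ with the annuli $p^{-k-1}\leq|a'-a|\leq p^{-k}$, and write $p^{k+1}|u|=q^{m_k+\theta_k}$. In Lemma \ref{dipole} we then have $1/p\leq|\xi|\leq1$ and $|\eta|=pq^{-\theta_k}|\xi|\in[1/q,p]$, so only the constants in the definitions of $K$, dipoles and angles change. The alphabet is still finite, and \eqref{pin} holds with $qp^{-n}\leq q2^{-n}$ on the right. Proposition \ref{clock} therefore applies as it stands. Each of the new annuli meets a bounded number of dyadic ones, so the dyadic statements follow.

\end{document}
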